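\documentclass[11pt,a4paper]{article}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Erd\H{o}s Matching Conjecture\\
for $n\ge(k+1)s$ and Large $s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao, Liu and Zhang proved that, for fixed $k\ge2$, large $s$ and
$n\ge(k+1)s$, a largest family of $k$-subsets of $[n]$ without $s+1$
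disjoint members consists of all $k$-sets meeting some $s$-set. We give a
short self-contained proof, including uniqueness. The sharp tail inequality
behind the theorem is obtained, with its equality case, by exchanging two
random variables and differentiating one function along an exponential
tilt. The passage to hypergraphs needs no regularity lemma, no general
stability theorem and no earlier case of the conjecture.
\end{abstract}

\section{Introduction}

A uniform hypergraph has no large matching if its edges occupy few vertices,
or if few vertices meet all of its edges. The Erd\H{o}s Matching Conjecture
says that one of these two reasons always accounts for the largest example.
Recent progress has come from relaxing the second reason to a fractional
cover and treating the weights of that cover as a random variable. This note
shortens both the probabilistic and the combinatorial half of that approach.

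Let $\binom{[n]}k$ be the set of $k$-subsets of $[n]=\{1,\ldots,n\}$. The
members of a family $\cF\subseteq\binom{[n]}k$ are its \emph{edges}, and
$\nu(\cF)$ is the largest number of pairwise disjoint edges. The two examples
with $\nu\le s$ are the clique $\binom{[k(s+1)-1]}k$ and, for an $s$-set
$S\subseteq[n]$, the \emph{cover family}
\[
\cA(S):=\Bigl\{E\in\tbinom{[n]}k:E\cap S\ne\varnothing\Bigr\},
\qquad
|\cA(S)|=M_k(n,s):=\binom nk-\binom{n-s}k .
\]

\begin{conjecture}[Erd\H{o}s \cite{Erdos}]\label{conj:emc}
If $n\ge k(s+1)$, then every $\cF\subseteq\binom{[n]}k$ with $\nu(\cF)\le s$
has at most $\max\bigl\{\binom{k(s+1)-1}k,\,M_k(n,s)\bigr\}$ edges.
\end{conjecture}

Erd\H{o}s obtained the bound $M_k(n,s)$ when $n$ is large in terms of $k$ and
$s$. Frankl \cite{Frankl2013} reached $n\ge(2k-1)s+k$, and Frankl and
Kupavskii \cite{FK} reached $n\ge(5k-2)s/3$ for large $s$. Our subject is the
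following theorem, whose coefficient is within one of the best possible.

\begin{theorem}[Cao, Liu and Zhang \cite{CLZ}]\label{thm:main}
For each $k\ge2$ there is an $s_0(k)$ with the following property. Let
$s\ge s_0(k)$ and $n\ge(k+1)s$. Then every $\cF\subseteq\binom{[n]}k$ with
$\nu(\cF)\le s$ satisfies
\[
|\cF|\le M_k(n,s),
\]
with equality exactly when $\cF=\cA(S)$ for an $s$-set $S\subseteq[n]$.
\end{theorem}

\begin{remark}
Stronger results are now known, with much longer proofs. Chi, Sun and Wang
\cite{CSW} proved Conjecture~\ref{conj:emc} for fixed $k$ and large $s$. Wen
and Lv \cite{WL} proved it for $s$ above an absolute constant, and Iarovikova
et al.\ \cite{IKK} for $n$ above an absolute constant. We claim no new range;
the contribution here is the proof.
\end{remark}

The link between fractional covers and tail probabilities is due to Alon,
Huang and Sudakov \cite{AHS} and to Alon, Frankl, Huang, R\"odl, Ruci\'nski and
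Sudakov \cite{AFHRRS}. The inequality it calls for is
\begin{equation}\label{eq:tail}
\Prob(Z_1+\cdots+Z_k<1)\ge(1-x)^k
\end{equation}
for i.i.d.\ variables $Z_i\in[0,1]$ with mean at most $x\le1/(k+1)$. Fu et
al.\ \cite{Fu} derived it from a theorem of Vlassis and Thomas \cite{VT} and
convex geometry (see also Nie and Wei \cite{NW}), and its equality case was
determined in \cite{CLZ}. Elementary proofs followed from Ling's solution of
Samuels' conjecture \cite{Ling} and its refinement by Han and Nie \cite{HN};
Milojevi\'c and Sudakov \cite{MS} give a short account for $x=1/(k+1)$.

These elementary proofs shorten only the first half of the argument. To pass
from \eqref{eq:tail} to Theorem~\ref{thm:main}, the proof in \cite{CLZ} uses
weak hypergraph regularity to establish stability. It then removes the error
term with the help of the theorems of Erd\H{o}s--Gallai, Erd\H{o}s,
Bollob\'as--Daykin--Erd\H{o}s and Frankl--Kupavskii. The proof in \cite{CSW}
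also goes through regularity, stability and a local argument.

Our proof has three steps.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=8mm]
\item \emph{From an exchange to the tail inequality.}
From Ling \cite{Ling} we take the idea of following the lower-tail
probability together with the conditional mean of the sum, while changing the
variables so that this mean does not increase. Ling reduces to two-point laws
and deletes suitably chosen variables one at a time. We instead tilt all the
variables exponentially. The conditional mean is then automatically monotone,
and the one estimate needed comes from swapping two variables. There is no
two-point reduction and no induction, and the equality case comes out of the
same calculation.

\item \emph{From a shifted family to a fractional cover.}
A shifted family has a fractional cover of weight $\nu(\cF)+O(\sqrt n)$, as
one sees by rounding down a linear program with about $\sqrt n$ constraints.
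Shifting also replaces regularity in \cite[Lemma~7]{IKK}, where random
rounding and concentration estimates are used to handle growing $k$.

\item \emph{From a fractional cover to the exact bound.}
We induct on $s$ by deleting the first vertex, a standard move for shifted
families. It can fail only if every edge has two vertices in $[ks+1]$. A
weak-limit argument, borrowed from \cite{CLZ}, shows that such a family is too
small. So there is never an error term to remove.
\end{enumerate}

Sections~\ref{sec:tail} and~\ref{sec:cover} contain the first two steps, and
Section~\ref{sec:exact} contains the third. The only results used without
proof are textbook facts about linear programs and weak convergence.
Throughout, $k\ge2$ is fixed, and implicit constants may depend on $k$.

\section{The tail inequality and its rigidity}\label{sec:tail}

Let $Z_1,\ldots,Z_k$ be independent with a common law $\mu$ on $[0,1]$, let
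$T=Z_1+\cdots+Z_k$, and suppose that $\Prob(T<1)>0$. Write
\[
p=\Prob(T<1),\qquad m=\E Z_1,\qquad a=\E[Z_1\mid T<1],\qquad \ell=m-a.
\]
By symmetry $k\ell=\E T-\E[T\mid T<1]$, so $\ell>0$ whenever $p<1$.

\subsection{An exchange inequality}

We use the fact, familiar from Stein's method, that an antisymmetric function
of an exchangeable pair has mean zero. Exchange inequalities of a similar kind
appear in work on the Manickam--Mikl\'os--Singhi conjecture \cite{MMS}.

\begin{lemma}\label{lem:exchange}
We have
\[
\Var Z_1-\frac1k\Var(T\mid T<1)\ge\ell\,\bigl(1-(k+1)a-\ell\bigr).
\]
\end{lemma}

\begin{proof}
Take one more independent variable $Z_0$ with law $\mu$, and put
\[
T'=T-Z_1+Z_0,\qquad W=(Z_0-Z_1)(Z_0+T-1).
\]
Swapping $Z_0$ and $Z_1$ interchanges $T$ and $T'$ and changes the sign of
$W$. Hence $W$ integrates to zero over $\{T<1,\ T'<1\}$. On $\{T<1\le T'\}$ we
have $Z_0>Z_1$ and $Z_0+T\ge T'\ge1$, so $W\ge0$. Therefore
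$\E[W\mid T<1]\ge0$.

Given $T<1$, the variable $Z_0$ still has law $\mu$ and is independent of
$(Z_1,\ldots,Z_k)$. Writing the mean of a product as the covariance plus the
product of the means, we get
\[
0\le\E[W\mid T<1]=\Var Z_0-\Cov(Z_1,T\mid T<1)+(m-a)(m+ka-1).
\]
The covariance equals $\frac1k\Var(T\mid T<1)$ by symmetry, and
$m+ka=(k+1)a+\ell$.
\end{proof}

\subsection{Exponential tilting}

\begin{theorem}\label{thm:tail}
Let $0<x\le1/(k+1)$, and let $Z_1,\ldots,Z_k$ be independent with a common law
$\mu$ on $[0,1]$ of mean at most $x$. Then \eqref{eq:tail} holds, and equality
forces $\mu(\{0\})=1-x$ and $\mu(\{1\})=x$.
\end{theorem}

\begin{proof}
Since $\E T\le kx<1$, we have $p\ge\Prob(T\le kx)>0$. If $p=1$ then
\eqref{eq:tail} is strict, so assume $p<1$.

For $t\ge0$, let $\Prob_t$ be the probability measure with density
$e^{-tT}/\E e^{-tT}$ with respect to $\Prob$. The density factorizes, so the
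$Z_i$ remain i.i.d.\ under $\Prob_t$. From now on $p,m,a,\ell$ are computed
under $\Prob_t$ and regarded as functions of $t$. The density is positive, so
$0<p<1$ and $\ell>0$ for all $t$. Also $p(t)\to1$ as $t\to\infty$, because
\[
\Prob_t(T\ge1)\le\frac{e^{-t}}{e^{-kxt}\,\Prob(T\le kx)}.
\]
For a bounded variable $Y$ and an event $A$ of positive probability, the
quotient rule gives
$\frac{d}{dt}\E_t[Y\mid A]=-\Cov_t(Y,T\mid A)$. In particular,
\[
m'=-\Var_tZ_1,\qquad a'=-\frac1k\Var_t(T\mid T<1),\qquad p'=k\ell p.
\]
Thus $a$ is nonincreasing, and Lemma~\ref{lem:exchange} says that
$-\ell'\ge\ell\,(1-(k+1)a-\ell)$.

Put $c=1-(k+1)a(0)$. Since $(k+1)x\le1$,
\begin{equation}\label{eq:start}
0<\ell(0)\le x-a(0)\le cx,
\end{equation}
and in particular $c>0$. The function $\Phi=(c-\ell)\,p^{-1/k}$ satisfies
\begin{equation}\label{eq:monotone}
p^{1/k}\,\Phi'=-\ell'-\ell(c-\ell)\ge(k+1)\,\ell\,\bigl(a(0)-a\bigr)\ge0.
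\end{equation}
So $\Phi$ is nondecreasing. As $\Phi\le c\,p^{-1/k}\to c$, it follows that
$\Phi\le c$ everywhere. At $t=0$ this gives, by \eqref{eq:start},
\[
p(0)^{1/k}\ge1-\frac{\ell(0)}c\ge1-x,
\]
which is \eqref{eq:tail}.

Suppose that equality holds. Then $\Phi(0)=c$, so $\Phi$ is constant, and by
\eqref{eq:monotone} so is $a$. Hence $\Var(T\mid T<1)=-ka'(0)=0$, and the
support of $T$ has only one point below $1$. Let $b\le x$ be the least point
of the support of $\mu$. If $z>b$ is another point of that support, then both
$kb<1$ and $z+(k-1)b$ lie in the support of $T$, so $z-b\ge1-kb$. Now
$(1-x)^k=p(0)\ge\Prob(Z_1=b)^k$, together with Markov's inequality for
$Z_1-b$, gives
\[
x\le\Prob(Z_1\ne b)\le\frac{x-b}{1-kb}.
\]
Since $kx<1$, this forces $b=0$. Therefore $Z_1\in\{0,1\}$ almost surely and
$\Prob(Z_1=1)=x$.
\end{proof}

\section{Shifting and fractional covers}\label{sec:cover}

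We recall the shifting technique; see \cite{Frankl1987}. For $i<j$, the
\emph{$(i,j)$-shift} of $\cF$ acts on the pairs
\begin{equation}\label{eq:pair}
B\cup\{i\},\quad B\cup\{j\}
\qquad\bigl(B\subseteq[n]\setminus\{i,j\},\ |B|=k-1\bigr).
\end{equation}
Whenever the second set is in $\cF$ and the first is not, it replaces the
second by the first. This preserves $|\cF|$. It does not increase $\nu(\cF)$:
if a matching in the new family uses a new edge, then interchanging $i$ and
$j$ throughout that matching gives a matching in $\cF$.

A shift that changes $\cF$ lowers $\sum_{E\in\cF}\sum_{v\in E}v$. So finitely
many shifts lead to a \emph{shifted} family, that is, one fixed by every
shift. A shifted family has the following property:
\begin{equation}\label{eq:shifted}
\begin{gathered}
\text{if $\{v_1,\ldots,v_k\}\in\cF$ and $u_1,\ldots,u_k\in[n]$ are distinct
with $u_i\le v_i$ for all $i$,}\\
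\text{then $\{u_1,\ldots,u_k\}\in\cF$.}
\end{gathered}
\end{equation}
Indeed, the inequalities persist when both lists are sorted, and the vertices
can then be lowered one at a time, smallest first.

Shifts can be undone at a cover family. This is known
\cite{LM}, \cite[Lemma~3]{IKK}, and we include the usual proof.

\begin{lemma}\label{lem:unshift}
Let $s\ge2$ and $n\ge k(s+1)$, and let $\cF\subseteq\binom{[n]}k$ satisfy
$\nu(\cF)\le s$. If the $(i,j)$-shift of $\cF$ is $\cA(S)$ for an $s$-set $S$,
then $\cF=\cA(S')$ for an $s$-set $S'$.
\end{lemma}

\begin{proof}
We may assume that the shift moves an edge, which forces $i\in S$ and
$j\notin S$. Put $U=[n]\setminus(S\cup\{j\})$, so that $|U|\ge(s+1)(k-1)$. The
family $\cF$ contains exactly one set from each pair \eqref{eq:pair} with
$B\subseteq U$, and agrees with $\cA(S)$ on all other $k$-sets. Color each such
$B$ by $i$ or $j$ accordingly. If only one color occurs, then $\cF$ is the
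cover family of $S$ or of $(S\setminus\{i\})\cup\{j\}$.

Otherwise take two sets of different colors. As $|U|\ge3(k-1)$, a third set is
disjoint from both, so some two \emph{disjoint} sets have different colors.
They give two disjoint edges, through $i$ and through $j$. Use the remaining
vertices of $U$ to extend the $s-1$ vertices of $S\setminus\{i\}$ to disjoint
$k$-sets. These are edges too, so $\nu(\cF)\ge s+1$, a contradiction.
\end{proof}

A \emph{fractional cover} of $\cF$ is a function $w:[n]\to[0,1]$ such that
$\sum_{v\in E}w(v)\ge1$ for all $E\in\cF$.

\begin{lemma}\label{lem:cover}
Every shifted $\cF\subseteq\binom{[n]}k$ has a fractional cover $w$ with
$\sum_vw(v)\le\nu(\cF)+2\lceil\sqrt n\,\rceil$.
\end{lemma}

\begin{proof}
Let $h=\lceil\sqrt n\,\rceil$. Cut $[n]$ into consecutive intervals
$I_0,I_1,\ldots,I_r$ of length $h$, the last possibly shorter, so that
$r\le h$. Let $\cH$ be the set of edges that avoid $I_0$, and let $\lambda$ be
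the maximum of $\sum_{E\in\cH}\varphi_E$ subject to
\[
\varphi_E\ge0\quad(E\in\cH),\qquad
\sum_{E\in\cH}|E\cap I_i|\,\varphi_E\le h\quad(1\le i\le r).
\]
The maximum is attained at a vertex $\varphi$ of this polytope. There are only
$r$ constraints besides nonnegativity, so $\varphi$ has at most $r$ nonzero
coordinates.

List each $E\in\cH$ exactly $\lfloor\varphi_E\rfloor$ times. The list has at
least $\lambda-r$ entries, and for each $i\ge1$ the vertices of $I_i$ occur in
it at most $h$ times in total. Replace these occurrences by distinct vertices
of $I_{i-1}$. The entries become pairwise disjoint $k$-sets, which are edges
by \eqref{eq:shifted}. Hence $\lambda\le\nu(\cF)+r$.

By linear-programming duality there are $y_1,\ldots,y_r\ge0$ with
$h\sum_iy_i=\lambda$ and $\sum_i|E\cap I_i|\,y_i\ge1$ for all $E\in\cH$. Set
$w=1$ on $I_0$ and $w=\min\{y_i,1\}$ on $I_i$ for $i\ge1$. This is a
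fractional cover of $\cF$ of weight at most $h+\lambda\le\nu(\cF)+2h$.
\end{proof}

\section{Proof of the main theorem}\label{sec:exact}

We use the following facts \cite[Theorems 2.1, 2.8 and 5.1]{Billingsley}.
Every sequence of probability measures on $[0,1]$ has a weakly convergent
subsequence. If $\mu_j\to\mu$ weakly, then the means converge,
$\mu_j([z,1])\to\mu([z,1])$ whenever $\mu(\{z\})=0$, and
$\limsup_j\mu_j^{\otimes k}(D)\le\mu^{\otimes k}(D)$ for every closed
$D\subseteq[0,1]^k$.

We first dispose of the only families on which the induction could fail.

\begin{lemma}\label{lem:gap}
There is an $n_0=n_0(k)$ with the following property. Let $n\ge n_0$ and
$1\le s\le n/(k+1)$, and let $\cF\subseteq\binom{[n]}k$ be shifted with
$\nu(\cF)\le s$. If every edge has at least two vertices in $[ks+1]$, then
$|\cF|<M_k(n,s)$.
\end{lemma}

\begin{proof}
Suppose that there is a sequence of counterexamples with $n\to\infty$. Each
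satisfies
\[
s\binom{n-s}{k-1}\le M_k(n,s)\le|\cF|\le\binom{ks+1}2\binom{n-2}{k-2}.
\]
The left side is $\Omega(sn^{k-1})$ and the right side is $O(s^2n^{k-2})$, so
$s=\Omega(n)$.

Take $w$ from Lemma~\ref{lem:cover}, and let $\mu_n$ be the law of $w(v)$ for
a uniformly random $v\in[n]$. Along a subsequence,
$s/n\to x\in(0,1/(k+1)]$ and $\mu_n$ converges weakly to a law $\mu$, whose
mean is at most $x$. Let $D=\{z\in[0,1]^k:\sum_iz_i\ge1\}$. Every edge gives
$k!$ ordered $k$-tuples of vertices of total weight at least $1$, so
\[
\mu_n^{\otimes k}(D)\ge\frac{k!\,|\cF|}{n^k}\ge\frac{k!\,M_k(n,s)}{n^k}
\longrightarrow1-(1-x)^k.
\]
As $D$ is closed, $\mu^{\otimes k}(D)\ge1-(1-x)^k$. By
Theorem~\ref{thm:tail}, $\mu$ has mass $1-x$ at $0$ and mass $x$ at $1$.
Therefore the set $C=\{v:w(v)\ge1/k\}$ has size $xn+o(n)=s+o(n)$, and
\[
|\cA(C)|=M_k(n,s)+o(n^k).
\]

Every edge has weight at least $1$, so $\cF\subseteq\cA(C)$. On the other
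hand, a vertex $v\in C$ together with any $k-1$ vertices outside
$[ks+1]\cup\{v\}$ forms a member of $\cA(C)\setminus\cF$. Each such set arises
at most $k$ times, and $n-ks\ge n/(k+1)$, so
\[
|\cA(C)\setminus\cF|\ge\frac{|C|}k\binom{n-ks-2}{k-1}=\Omega(n^k).
\]
Hence $|\cF|<M_k(n,s)$ for large $n$ in the subsequence, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $n_0\ge k(k+1)$ as in Lemma~\ref{lem:gap}. We prove the following claim
by induction on $s\ge0$.

\begin{quote}
\emph{Let $n-s\ge n_0$ and $n\ge(k+1)s$. If $\cF\subseteq\binom{[n]}k$ is
shifted, $\nu(\cF)\le s$ and $|\cF|\ge M_k(n,s)$, then $\cF=\cA([s])$.}
\end{quote}

For $s=0$ both families are empty. Let $s\ge1$, and note that
$n-ks\ge n/(k+1)\ge k$. Let $\cF'$ consist of the edges avoiding the
vertex~$1$.

Suppose that $\cF'$ has $s$ disjoint edges. Map their union onto
$\{2,\ldots,ks+1\}$, preserving order. By \eqref{eq:shifted}, the images are
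again $s$ disjoint edges. Since $\nu(\cF)\le s$, it follows that
\[
\{1,ks+2,\ldots,ks+k\}\notin\cF.
\]
By \eqref{eq:shifted} again, no $k$-set with at most one vertex in $[ks+1]$ is
an edge. Lemma~\ref{lem:gap} then gives $|\cF|<M_k(n,s)$, contrary to
assumption.

Thus $\nu(\cF')\le s-1$. The family $\cF'$ is shifted on $\{2,\ldots,n\}$, and
\[
|\cF'|\ge M_k(n,s)-\binom{n-1}{k-1}=M_k(n-1,s-1).
\]
The pair $(n-1,s-1)$ satisfies both numerical hypotheses of the claim, so by
induction every edge of $\cF'$ meets $[s]\setminus\{1\}$. Hence
$\cF\subseteq\cA([s])$, and comparing sizes proves the claim.

Now put $s_0=n_0$, and let $s\ge s_0$ and $n\ge(k+1)s$. Then $n-s\ge n_0$,
$s\ge2$ and $n\ge k(s+1)$. Let $\cF$ be any family with $\nu(\cF)\le s$ and
$|\cF|\ge M_k(n,s)$. A finite sequence of shifts turns $\cF$ into a shifted
family, which is $\cA([s])$ by the claim. Applying Lemma~\ref{lem:unshift} to
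these shifts in reverse order shows that $\cF=\cA(S)$ for some $s$-set $S$.
Every such family has exactly $M_k(n,s)$ edges, so both the bound and the
equality statement follow.
\end{proof}

\section{Concluding remarks}

The coefficient $k+1$ has a simple origin in this proof: it is the number of
variables $Z_0,\ldots,Z_k$ in Lemma~\ref{lem:exchange}. In
Theorem~\ref{thm:tail}, the hypothesis $x\le1/(k+1)$ is used in full only in
\eqref{eq:start}; elsewhere $kx<1$ is enough.

As in \cite{CLZ}, the use of a weak limit leaves $s_0(k)$ unspecified. That
paper also proves a stability theorem for arbitrary near-extremal families,
and outlines how Ling's theorem gives the coefficient $k+0.6$ for $k\ge5$.
Theorem~\ref{thm:main} needs neither result, and we have not reproved them.

\begin{thebibliography}{99}

\bibitem{AFHRRS}
N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski, and B. Sudakov,
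Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and
Samuels, \emph{J. Combin. Theory Ser. A} \textbf{119} (2012), 1200--1215.

\bibitem{AHS}
N. Alon, H. Huang, and B. Sudakov,
Nonnegative $k$-sums, fractional covers, and probability of small deviations,
\emph{J. Combin. Theory Ser. B} \textbf{102} (2012), 784--796.

\bibitem{Billingsley}
P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley,
New York, 1999.

\bibitem{CLZ}
M. Cao, H. Liu, and H. Zhang,
A near-optimal linear range for the Erd\H{o}s matching conjecture,
arXiv:2608.19118, 2026.

\bibitem{CSW}
C. Chi, S. Sun, and Y. Wang,
A proof of the Erd\H{o}s matching conjecture for large matchings via sharp
tail probability for sums of i.i.d.\ nonnegative random variables,
arXiv:2610.16203, 2026.

\bibitem{MMS}
\emph{Counting nonnegative $k$-sums: The Manickam--Mikl\'os--Singhi conjecture
and beyond}, arXiv:2612.12625, 2026.

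\bibitem{Erdos}
P. Erd\H{o}s, A problem on independent $r$-tuples,
\emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} \textbf{8} (1965),
93--95.

\bibitem{Frankl1987}
P. Frankl, The shifting technique in extremal set theory, in
\emph{Surveys in Combinatorics 1987}, London Math. Soc. Lecture Note Ser.
\textbf{123}, Cambridge Univ. Press, 1987, 81--110.

\bibitem{Frankl2013}
P. Frankl, Improved bounds for Erd\H{o}s' matching conjecture,
\emph{J. Combin. Theory Ser. A} \textbf{120} (2013), 1068--1072.

\bibitem{FK}
P. Frankl and A. Kupavskii,
The Erd\H{o}s matching conjecture and concentration inequalities,
\emph{J. Combin. Theory Ser. B} \textbf{157} (2022), 366--400.

\bibitem{Fu}
W. Fu, Y. Han, G. Wang, J. Yan, P. Zhang, and Z. Zhou,
Sharp small-deviation inequalities for sums of independent nonnegative random
variables, arXiv:2607.23980, 2026.

\bibitem{HN}
Y. Han and Z. Nie, A sharp refinement of Samuels' inequality via cap moves,
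arXiv:2608.22816, 2026.

\bibitem{IKK}
E. Iarovikova, M. Koshelev, A. Kupavskii, F. Noskov, Y. Shubin, G. Sokolov,
N. Terekhov, and A. Tian,
The Erd\H{o}s matching conjecture for large $n$, arXiv:2612.23446, 2026.

\bibitem{Ling}
Z. Ling, On Samuels' conjecture, arXiv:2608.18392, 2026.

\bibitem{LM}
T. \L{}uczak and K. Mieczkowska,
On Erd\H{o}s' extremal problem on matchings in hypergraphs,
\emph{J. Combin. Theory Ser. A} \textbf{124} (2014), 178--194.

\bibitem{MS}
A. Milojevi\'c and B. Sudakov,
Perfect matchings in hypergraphs and Feige's inequality,
arXiv:2610.10380, 2026.

\bibitem{NW}
Z. Nie and J. Wei, On Feige's conjecture, arXiv:2607.24528, 2026.

\bibitem{VT}
N. Vlassis and P. S. Thomas,
An exact distribution-free test for means of nonnegative random variables,
arXiv:2607.08415, 2026.

\bibitem{WL}
Wen and Lv, The Erd\H{o}s matching theorem for large $s$,
arXiv:2612.23585, 2026.

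\end{thebibliography}
\end{document}
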